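\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{A short proof of uniqueness in inverse scattering at fixed energy\\
by Kerr-Newman-de Sitter black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Daud\'e and Nicoleau that a Kerr-Newman-de Sitter black hole is determined by the scattering of massless charged Dirac fields at one energy and on two angular modes. One transmission operator or one reflection operator suffices. We treat the angular equation by a monodromy argument and the radial equation by an energy inequality, so that no asymptotics of special functions are needed. An area identity locates the zeros of the reflection coefficient in the plane of complex angular momenta, and supplies a step that was missing for transmission data. We exclude only the case of zero energy without electric coupling, where scale invariance makes the statement false.
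\end{abstract}

\section{Introduction}

Can the parameters of a black hole be read from the way it scatters waves of a single energy? For massless Dirac waves, Daud\'e and Nicoleau studied this question first for Reissner-Nordstr\"om-de Sitter black holes \cite{DN1}, and then for rotating ones \cite{DN2}. Our purpose is to prove the main theorem of \cite{DN2} by a much shorter route.

A Kerr-Newman-de Sitter (KN-dS) black hole has a mass $M>0$, a charge $Q\in\R$, a rotation parameter $a\in\R$ and a cosmological constant $\Lambda>0$. We set
$$
\zeta=\frac{a^2\Lambda}{3},\quad E=1+\zeta,\quad \Delta_\theta=1+\zeta\cos^2\theta,\quad
\Delta(r)=-\frac{\Lambda}{3}r^4+(1-\zeta)r^2-2Mr+a^2+Q^2,
$$
and always assume that $\Delta$ has four simple roots $r_n<0\le r_c<r_-<r_+$. The exterior region $r_-<r<r_+$ lies between the event horizon and the cosmological horizon. With $\rho^2=r^2+a^2\cos^2\theta$, its metric is
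$$
\frac{\Delta}{\rho^2}\Big[dt-\frac{a\sin^2\theta}{E}d\varphi\Big]^2-\frac{\rho^2}{\Delta}dr^2-\frac{\rho^2}{\Delta_\theta}d\theta^2
-\frac{\Delta_\theta\sin^2\theta}{\rho^2}\Big[a\,dt-\frac{r^2+a^2}{E}d\varphi\Big]^2 .
$$
We probe this region with a massless Dirac field of given charge $q\in\R$ and energy $\lambda\in\R$. On an angular mode $e^{ik\varphi}$, $k\in\frac12+\Z$, the scattering matrix is
$$
S_k(\lambda)=\begin{pmatrix}T_k^L&R_k\\ L_k&T_k^R\end{pmatrix}.
$$
The transmission operators $T_k^L,T_k^R$ and the reflection operators $R_k,L_k$ act on $L^2(0,\pi)$ and are defined in Section \ref{direct}. A tilde will mark the objects attached to a second black hole, probed with the same $q$ and $\lambda$.

\begin{theorem}\label{main}
Consider two KN-dS black holes, and suppose that $(\lambda,qQ)\ne(0,0)$. Assume that, for two distinct values of $k$, one of the four operators $T_k^L$, $T_k^R$, $R_k$, $L_k$ is the same for both black holes, up to a constant factor of modulus one. Then
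$$
M=\tilde M,\qquad Q^2=\tilde Q^2,\qquad a=\tilde a,\qquad \Lambda=\tilde\Lambda .
$$
\end{theorem}

This is Theorem 5.1 (and Theorem 1.2) of \cite{DN2}, with two differences. We need one transmission operator instead of both. We also add the condition $(\lambda,qQ)\neq(0,0)$, which is absent from \cite{DN2} but cannot be dispensed with.

\begin{remark}\label{sharp}
If $\lambda=qQ=0$, the dilation
\begin{equation}\label{dilation}
(M,Q,a,\Lambda)\longmapsto(sM,\,sQ,\,sa,\,s^{-2}\Lambda),\qquad s>0,
\end{equation}
changes neither the angular operator \eqref{angop} nor the radial system \eqref{system}. The hypothesis on the scattering operators then holds for all $k$ and the conclusion fails. Even the phases agree if the Regge-Wheeler variables are related by $\tilde x=sx$. When $a\ne0$, our proof shows that \eqref{dilation} is the only ambiguity in $(M,Q^2,a,\Lambda)$. For $a=q=0$, the failure at zero energy was observed in \cite{DN1}.
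\end{remark}

Let us recall what was known. The proof in \cite[Sections 6--9 and Appendix A]{DN2} compares the Jost functions with modified Bessel functions. It differentiates the resulting asymptotics to show that certain eigenvalues are eventually simple, expands the angular eigenfunctions to third order, and estimates the angular eigenvalues by analytic perturbation theory. It uses $\lambda\ne0$ and $a\ne0$. For transmission data it also relies on \cite[Proposition 3.13]{DN1}, whose proof was later reported to be incomplete by Daud\'e, Gobin and Nicoleau \cite[Remark 1.2]{DGN}. In spherical symmetry, these authors recover the result when finitely many reflection coefficients are also known, under a curvature condition. Gobin \cite{Go} treats massive fields on non-rotating black holes from reflection data, again through Bessel asymptotics, and lists the transmission problem as open. We know of no earlier complete proof of the transmission case.

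Our proof has four steps. The first one (Section \ref{angular}) uses a point where $\Delta_\theta$ vanishes in the complex plane. Every angular eigenfunction branches there, and its monodromy gives $\zeta$ and $a\lambda$. No eigenvalue of the scattering operators has to be simple.

The second step (Section \ref{zeros}) concerns transmission data only. These data give the modulus of the reflection coefficient as a function of the angular momentum $z$. We show by an area identity that the squares of its zeros lie in a half-plane, which determines its phase up to a reflection of the radial interval.

The third step (Section \ref{potential}) recovers the radial potential. The only asymptotic information needed is the exponential rate of decay of the transmission coefficient, and this follows from a differential inequality.

The last step (Section \ref{inverse}) observes that the potential is an elliptic function. Its poles give a period lattice, whose two invariants give $\Lambda Q^2$ and $\Lambda M^2$.

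Several ideas are borrowed. From \cite{DN1,DN2} we keep the Liouville variable, the complex angular momentum method of Regge \cite{Re} and Ramm \cite{Ra}, and the comparison matrix of Freiling and Yurko \cite{FY}, which we estimate in the spirit of Bennewitz \cite{Be}. Lemma \ref{transfer}(iii) is an easy case of the recovery of the length of a curve from its hyperbolic development \cite{HL}. Recovering an entire function from its modulus when its zeros lie in a half-plane is classical \cite{Le}. Lemma \ref{half} was suggested by the hidden symmetries that underlie mode stability \cite{Wh,CT}, although its proof does not use them.

\section{The direct scattering problem}\label{direct}

We use the stationary definition of the scattering matrix, as does \cite[Theorem 5.1]{DN2}. Its identification with the time-dependent scattering matrix \cite[Section 4]{DN2} is a separate result, which we neither use nor reprove. Only definitions are taken from \cite{DN2}. Until Section \ref{inverse}, the mode $k$ is fixed and often omitted from the notation.

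\subsection{The separated equations}

Let
$\Gamma^1=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$,
$\Gamma^2=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$,
$\Gamma^3=\left(\begin{smallmatrix}0&i\\-i&0\end{smallmatrix}\right)$.
The stationary Dirac equation separates into an angular and a radial equation. The first is $\A_kY=\mu Y$ in $L^2((0,\pi);\C^2)$, where
\begin{equation}\label{angop}
\A_k=\sqrt{\Delta_\theta}\,\Big[-i\Gamma^2\Big(\partial_\theta+\frac{\Delta_\theta'}{4\Delta_\theta}\Big)+W\,\Gamma^3\Big],
\qquad W=\frac{k}{\sin\theta}+\frac{(\zeta k-a\lambda)\sin\theta}{\Delta_\theta}.
\end{equation}
This operator depends on the black hole only through $\zeta$ and $a\lambda$. The next lemma is standard (compare \cite{BC}). We prove it in Appendix \ref{appendix}.

\begin{lemma}\label{spectrum}
The operator $\A_k$ is essentially selfadjoint on $C_0^\infty$. Its spectrum consists of simple eigenvalues $\pm\mu_l$, $l\ge1$, where $0<\mu_l\nearrow\infty$ and $\mu_l\le Cl$. If $Y_l=(Y_l^1,Y_l^2)$ is a normalized eigenfunction for $\mu_l$, then $(\sqrt2\,Y_l^j)_{l\ge1}$ is an orthonormal basis of $L^2(0,\pi)$ for $j=1,2$.
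\end{lemma}

In the Regge-Wheeler variable $x$, defined by $dx/dr=(r^2+a^2)/\Delta$, the radial equation is
\begin{equation}\label{radial}
\Big[-i\Gamma^1\partial_x+z\,\frac{\sqrt\Delta}{r^2+a^2}\,\Gamma^2+\frac{aEk+qQr}{r^2+a^2}\Big]\psi=\lambda\psi ,
\end{equation}
with $z=\mu_l$. We allow any $z\in\C$ and introduce
$$
X=\int_{r_-}^r\frac{dr}{\sqrt\Delta},\qquad A=\int_{r_-}^{r_+}\frac{dr}{\sqrt\Delta},\qquad
K_k(r)=\lambda(r^2+a^2)-qQr-aEk,\qquad V_k(X)=\frac{K_k(r)}{\sqrt{\Delta(r)}} .
$$
Let $\Phi$ be a real primitive of $V=V_k$ on $(0,A)$, and write $\psi=(e^{i\Phi}u_1,\,ie^{-i\Phi}u_2)$. Then \eqref{radial} becomes
\begin{equation}\label{system}
\frac{du}{dX}=zB(X)u,\qquad B=\begin{pmatrix}0&e^{-2i\Phi}\\ e^{2i\Phi}&0\end{pmatrix},\qquad 0<X<A .
\end{equation}

\subsection{The transfer matrix}

Since $B$ is bounded, the solutions of \eqref{system} are continuous on $[0,A]$. The propagator $U(X,X_0)$, which maps $u(X_0)$ to $u(X)$, is an entire function of $z$, and has determinant one because $B$ is traceless. For an entire function $F$, we put $F^\#(z)=\overline{F(\bar z)}$.

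\begin{lemma}\label{transfer}
For any smooth real function $\Phi$ on $(0,A)$, the following holds.
\begin{enumerate}
\item[(i)] $\|U(X,X_0)\|\le e^{|\re z|\,|X-X_0|}$.
\item[(ii)] $U(0,A)=\begin{pmatrix}f&g^\#\\ g&f^\#\end{pmatrix}$, where $f$ is even, $g$ is odd, $f(0)=1$ and $ff^\#-gg^\#=1$.
\item[(iii)] $z^{-1}\log|f(z)|\to A$ as $z\to+\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
The matrix $B$ is Hermitian and $B^2=I$. Hence $(|u|^2)'=2\re z\,\langle Bu,u\rangle$, which gives (i). The relations $\Gamma^2\bar B\Gamma^2=B$ and $\Gamma^1B\Gamma^1=-B$ give (ii).

For (iii), let $0<\epsilon<A/2$, let $C$ be the maximum of $|\Phi'|$ on $[\epsilon,A-\epsilon]$, and take $z>C$. On this interval $\|B'\|\le2C$, so $h=\langle Bu,u\rangle$ satisfies
$$
h'=2z|u|^2+\langle B'u,u\rangle\ge2(z-C)|u|^2\ge2(z-C)h .
$$
Choose for $u(\epsilon)$ a unit vector fixed by $B(\epsilon)$. Since $|u|^2\ge h$, we get from (i) and (ii)
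$$
e^{(z-C)(A-2\epsilon)}\le\|U(A-\epsilon,\epsilon)\|\le e^{2\epsilon z}\|U(A,0)\|\le2e^{2\epsilon z}|f(z)| .
$$
As $\epsilon$ is arbitrary and $|f(z)|\le e^{Az}$, this proves (iii).
\end{proof}

Two operations on the transfer matrix $U(0,A)$ will be useful. Adding a constant $c$ to $\Phi$ keeps $f$ and multiplies $g$ by $e^{2ic}$. The \emph{reflection}, which replaces $V(X)$ by $V(A-X)$ and $\Phi(X)$ by $-\Phi(A-X)$, replaces $B(X)$ by its transpose $B(A-X)^t$. The new propagator is $U(A-X_0,A-X)^t$, so the reflection keeps $f$ and exchanges $g$ and $g^\#$.

\subsection{The transmission and reflection operators}

In the unknown $u$, the Jost functions of \cite[Section 4.1]{DN2}, normalized at $x=+\infty$ and $x=-\infty$, are $U(X,A)$ and $U(X,0)$. The matrix $A_L$ that connects them is therefore $U(0,A)$, up to conjugation by a diagonal unitary matrix independent of $z$. The definition of the scattering operators given there reads
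\begin{equation}\label{scat}
T_k^LY_l^1=\frac{Y_l^1}{f(\mu_l)},\quad T_k^RY_l^2=\frac{Y_l^2}{f(\mu_l)},\quad
R_kY_l^2=-\frac{g^\#(\mu_l)}{f(\mu_l)}Y_l^1,\quad L_kY_l^1=\frac{g(\mu_l)}{f(\mu_l)}Y_l^2 .
\end{equation}
We have omitted factors of modulus one that do not depend on $l$, since they do not affect the hypothesis of Theorem \ref{main}. In the next two sections, we assume this hypothesis for the fixed mode $k$.

\section{The angular equation: a monodromy argument}\label{angular}

\begin{prop}\label{angprop}
We have $\zeta=\tilde\zeta$ and $a\lambda=\tilde a\lambda$. In particular, $\A_k=\tilde\A_k$.
\end{prop}

\begin{proof}
If $\zeta=\tilde\zeta=0$, then $a=\tilde a=0$. By symmetry we may thus assume $\zeta>0$.

Let $\mathcal S$ be the operator which is common to the two black holes up to a phase. Consider $\mathcal S^*\mathcal S$ for transmission data, and $I-\mathcal S^*\mathcal S$ for reflection data. By \eqref{scat}, for a suitable $j\in\{1,2\}$ this operator is diagonal both in the basis $(Y_l^j)$ and in the basis $(\tilde Y_l^j)$. The eigenvalues are $|f(\mu_l)|^{-2}$ and $|\tilde f(\tilde\mu_l)|^{-2}$. They are positive and tend to zero by Lemma \ref{transfer}(iii). Hence $y=Y_1^j$ is a \emph{finite} linear combination of the $\tilde Y_l^j$.

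Put $\varepsilon=1$ if $j=1$ and $\varepsilon=-1$ if $j=2$. Eliminating the other component from $\A_kY_l=\mu_lY_l$, we find
\begin{equation}\label{ang2}
\Big(\partial_\theta+\frac{3\Delta_\theta'}{4\Delta_\theta}-\varepsilon W\Big)
\Big(\partial_\theta+\frac{\Delta_\theta'}{4\Delta_\theta}+\varepsilon W\Big)Y_l^j+\frac{\mu_l^2}{\Delta_\theta}Y_l^j=0 .
\end{equation}
In the strip $0<\re\theta<\pi$, the coefficients are holomorphic except at the two simple zeros $\frac\pi2\pm i\tau$ of $\Delta_\theta$, where $\sinh\tau=\zeta^{-1/2}$. At $\theta_0=\frac\pi2+i\tau$, the residue of $W$ is $i\gamma$, with
$$
\gamma=\frac{a\lambda-\zeta k}{2\sqrt\zeta}\in\R .
$$
So $\theta_0$ is a regular singular point of \eqref{ang2}, with exponents $\pm(\frac14+i\varepsilon\gamma)$ for every $l$.

Take a simple positive loop in the strip, based on $(0,\pi)$, which encloses $\theta_0$ and no other zero of $\Delta_\theta\tilde\Delta_\theta$. Let $\mathcal M$ denote analytic continuation along this loop. Then $p(\mathcal M)y=0$, where
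$$
p(t)=(t-ie^{-2\pi\varepsilon\gamma})(t+ie^{2\pi\varepsilon\gamma}).
$$
If $\tilde\zeta\ne\zeta$, the equations of the $\tilde Y_l^j$ are regular inside the loop, and $\mathcal My=y$. This is impossible since $p(1)\ne0$ and $y\ne0$. Thus $\tilde\zeta=\zeta$. Now $\tilde p(\mathcal M)$ annihilates every $\tilde Y_l^j$, and hence $y$. It follows that $p$ and $\tilde p$ have a common root. This forces $\gamma=\tilde\gamma$, that is $a\lambda=\tilde a\lambda$.
\end{proof}

\section{The radial equation: complex angular momenta}

\subsection{Location of the zeros of $g$}\label{zeros}

The following lemma is needed only for transmission data.

\begin{lemma}\label{half}
For a KN-dS black hole, the zeros of $g$ lie either all in $\{\im z^2\ge0\}$ or all in $\{\im z^2\le0\}$.
\end{lemma}

\begin{proof}
Let $g(z)=0$ with $z\ne0$. The solution $u=U(\cdot,A)e_1$ of \eqref{system} then satisfies $u_2(0)=u_2(A)=0$. As a function of $r$, its first component $\phi=u_1$ solves
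\begin{equation}\label{heun}
\Delta\phi''+\big(\tfrac12\Delta'+2iK_k\big)\phi'=z^2\phi ,
\end{equation}
and it is not constant. The point $\infty$ is an ordinary point of \eqref{heun}, because $\Delta$ has degree four and $K_k$ has degree at most two. Each root $r_j$ of $\Delta$ is a regular singular point, with exponents
$$
0\quad\text{and}\quad\tfrac12-i\beta_j,\qquad \beta_j=2K_k(r_j)/\Delta'(r_j)\in\R .
$$
The function $N=\Delta|\phi'|^2$ equals $|zu_2|^2$ on $(r_-,r_+)$, so it tends to zero at $r_\pm$. The second exponent is therefore absent at $r_\pm$, and $\phi$ is holomorphic there. Hence $\phi$ extends holomorphically to the Riemann sphere slit along $[r_n,r_c]$.

We now work on the boundary of the upper half-plane (upper signs) or of the lower half-plane (lower signs). Multiplying \eqref{heun} by $2\bar\phi'$ and taking real parts gives, for real $r$,
\begin{equation}\label{flux}
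N'=\re(z^2)\,(|\phi|^2)'+2\im(z^2)\,\im(\bar\phi\phi').
\end{equation}
Near $r_j$, $j=n,c$, we have $\phi'=c_j(r-r_j)^{-\frac12-i\beta_j}+O(1)$ for some constant $c_j$. Moreover $\Delta>0$ on the slit and $\Delta<0$ just outside it. So there are numbers $\nu_n,\nu_c\ge0$, the same for both half-planes, such that
$$
N(r_n-0)=-\nu_n,\quad N(r_n+0)=\nu_ne^{\mp2\pi\beta_n},\quad
N(r_c-0)=\nu_ce^{\pm2\pi\beta_c},\quad N(r_c+0)=-\nu_c .
$$
Elsewhere on $\R\cup\{\infty\}$, the function $N$ is continuous, and $|\phi|^2$ is continuous everywhere on it. Green's formula gives
$$
\int_\R\im(\bar\phi\phi')\,dr=\pm2\D_\pm,\qquad \D_\pm=\iint_{\pm\im r>0}|\phi'|^2>0 .
$$
It applies since $\phi$ is bounded, $\phi'=O(|r-r_j|^{-1/2})$ at the ends of the slit and $\phi'=O(|r|^{-2})$ at infinity. Integrating \eqref{flux} over $\R$, we obtain the two identities
$$
\pm4\im(z^2)\,\D_\pm=\nu_c\big(1+e^{\pm2\pi\beta_c}\big)-\nu_n\big(1+e^{\mp2\pi\beta_n}\big).
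$$
We eliminate $\nu_c$ by subtracting $e^{2\pi\beta_c}$ times the lower identity from the upper one:
$$
4\im(z^2)\,\big(\D_++e^{2\pi\beta_c}\D_-\big)=\nu_n\big(1+e^{-2\pi\beta_n}\big)\big(e^{2\pi(\beta_c+\beta_n)}-1\big).
$$
Thus $\im z^2$ is zero or has the sign of $\beta_c+\beta_n$, a number that does not depend on $z$.
\end{proof}

\subsection{Uniqueness of the potential}\label{potential}

We use two classical facts about entire functions \cite{Le}.
\begin{enumerate}
\item[(a)] If $|F(z)|\le Ce^{c|\re z|}$ and $F(\mu_l)=0$ for all $l$, then $F=0$. Indeed, $e^{-cz}F$ is bounded for $\re z>0$, and its zeros violate the Blaschke condition because $\sum1/\mu_l=\infty$.
\item[(b)] Two nonzero functions of exponential type with the same zeros (counted with multiplicity), both even or both odd, are proportional. Indeed, by Hadamard's theorem their quotient is $e^{c_1z+c_0}$, and it is even.
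\end{enumerate}

\begin{prop}\label{radprop}
We have $A=\tilde A$, and either $\tilde V_k(X)=V_k(X)$ on $(0,A)$ or $\tilde V_k(X)=V_k(A-X)$ on $(0,A)$.
\end{prop}

\begin{proof}
\emph{Step 1: the transfer matrices.} By Proposition \ref{angprop}, we can use the same $\mu_l$ and $Y_l$ in \eqref{scat} for both black holes. The letter $\omega$ denotes constants of modulus one. Lemma \ref{transfer}(i) provides the bounds required in (a) and (b).

If the data are $L_k$, then $g\tilde f-\omega\tilde gf$ vanishes at all the $\mu_l$, hence identically by (a). Since $ff^\#-gg^\#=1$, the functions $f$ and $g$ have no common zero, and neither have $\tilde f$ and $\tilde g$. So $f$ and $\tilde f$ have the same zeros. By (b) and $f(0)=\tilde f(0)$, we get $f=\tilde f$ and then $g=\omega\tilde g$. For $R_k$, we argue in the same way with $g^\#$.

If the data are $T_k^L$ or $T_k^R$, then $f=\omega\tilde f$ by (a), and $\omega=1$ by taking $z=0$. Hence $gg^\#=\tilde g\tilde g^\#$, and this product is not identically zero since $f$ is unbounded on $\R$. Reflecting $\tilde V$ if necessary, we may assume by Lemma \ref{half} that the zeros of $g$ and of $\tilde g$ lie in the same set $\{\pm\im z^2\ge0\}$. At a point of this set where $z^2\notin\R$, the function $g^\#$ does not vanish. Where $z^2\in\R$, we have $\bar z=z$ or $\bar z=-z$, so $g$ and $g^\#$ vanish to the same order. Thus the zeros of $g$ can be read from those of $gg^\#$, and likewise for $\tilde g$. By (b), $g$ and $\tilde g$ are proportional, so $g=\omega\tilde g$.

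In all cases, $A=\tilde A$ by Lemma \ref{transfer}(iii). After adding a constant to $\tilde\Phi$, we have $U(0,A)=\tilde U(0,A)$ for all $z$.

\smallskip
\emph{Step 2: the propagators.} Fix $X\in(0,A)$. By Step 1, the entire matrix function
$$
P(z)=\tilde U(X,0)\,U(0,X)=\tilde U(X,A)\,U(A,X)
$$
is well defined by either formula. It is of exponential type, and $\|P\|\le1$ on $i\R$. Let $F$ be the matrix with columns $U(X,A)e_1$ and $U(X,0)e_2$, and define $\tilde F$ in the same way. Then $PF=\tilde F$ and $\det F=f$, so that $fP=\tilde F\operatorname{adj}F$. Each entry of the right-hand side is a sum of two products of an entry from a first column by an entry from a second column. By Lemma \ref{transfer}(i), every entry $p$ of $P$ therefore satisfies
$$
|f(z)\,p(z)|\le2e^{(A-X)|\re z|}e^{X|\re z|}=2e^{A|\re z|}.
$$
By Lemma \ref{transfer}(iii), $p(z)=O(e^{\epsilon|z|})$ on $\R$ for every $\epsilon>0$. The Phragm\'en-Lindel\"of principle in two quadrants shows that $e^{-\epsilon z}p(z)$ is bounded for $\re z\ge0$. The same principle in this half-plane shows that it is bounded by $1$. Letting $\epsilon\to0$, and treating $\re z\le0$ alike, we get $|p|\le1$ on $\C$. Hence $P(z)=P(0)=I$.

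We have shown that $U(X,0)=\tilde U(X,0)$ for all $X$ and $z$. Thus $B=\tilde B$ and $V=\tilde V$, where $\tilde V$ may have been reflected in Step 1.
\end{proof}

\section{The inverse problem: recovery of the parameters}\label{inverse}

The function $r(X)$ solves $r'^2=\Delta(r)$ with $r(0)=r_-$. By the classical inversion formula \cite[\S20.6]{WW},
$$
r(X)=r_-+\frac{6\Delta'(r_-)}{24\wp(X)-\Delta''(r_-)},
$$
where $\wp$ is the Weierstrass function whose invariants are those of the quartic $\Delta$, namely
\begin{equation}\label{invariants}
g_2=\frac{(1-\zeta)^2}{12}-\zeta-\frac{\Lambda Q^2}{3},\qquad
g_3=\frac{\Lambda M^2}{12}-\frac{1-\zeta}{6}\Big(\zeta+\frac{\Lambda Q^2}{3}\Big)-\frac{(1-\zeta)^3}{216}.
\end{equation}
As the roots of $\Delta$ are real, the period lattice is $2A\Z+2iA_c\Z$ with $A_c=\int_{r_c}^{r_-}dr/\sqrt{-\Delta}$. The zeros of $r'$ are the points $0$, $A$, $iA_c$, $A+iA_c$ modulo the lattice, where $r$ takes the values $r_-$, $r_+$, $r_c$, $r_n$. The poles of $r$ are simple.

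\begin{proof}[Proof of Theorem \ref{main}]
Let $k$ and $k'$ be the two modes. Propositions \ref{angprop} and \ref{radprop} apply to each of them.

\smallskip
\emph{Step 1: the lattice.} The potential $V_k=K_k(r)/r'$ is an odd meromorphic function on $\C$, and is regular at the poles of $r$. The imaginary parts of its poles thus belong to $A_c\Z$. It has a pole with imaginary part $A_c$ unless
\begin{equation}\label{bad}
K_k(r_c)=K_k(r_n)=0 .
\end{equation}
Suppose that \eqref{bad} holds for both modes. Since $K_k-K_{k'}=aE(k'-k)$, we get $a=0$ and $K_k=r(\lambda r-qQ)$. If this polynomial were not zero, one of its two roots $r_c,r_n$ would be $0$. Then $Q^2=\Delta(0)=0$, and $K_k=\lambda r^2$ would have only one root. So $a=\lambda=qQ=0$ and $V_k=V_{k'}=0$. This is excluded for the first black hole by hypothesis, and hence for the second by Proposition \ref{radprop}.

For each black hole, $A_c$ is therefore the least positive imaginary part of a pole of $V_k$ or $V_{k'}$. A reflection does not change this number. By Proposition \ref{radprop} and analytic continuation, $A=\tilde A$ and $A_c=\tilde A_c$. The lattices coincide, and so do the invariants \eqref{invariants}. As $\zeta=\tilde\zeta$, we obtain, with $s=(\Lambda/\tilde\Lambda)^{1/2}$,
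$$
\tilde M=sM,\qquad \tilde Q^2=s^2Q^2,\qquad \tilde a^2=s^2a^2 .
$$

\emph{Step 2: the sign of $a$.} We now have $\tilde\Delta(sr)=s^2\Delta(r)$, so $\tilde r(X)=sr(X)$ and
$$
\tilde V_k=\frac{\hat K_k(r)}{r'},\qquad
\hat K_k(r)=s^{-1}\tilde K_k(sr)=s\lambda(r^2+a^2)-q\tilde Qr-s^{-1}\tilde aEk .
$$
The midpoint $X=A/2$ is fixed by the reflection. At $r_*=r(A/2)>0$ we thus have $K_k(r_*)=\hat K_k(r_*)$, and likewise for $k'$. Subtracting these two equalities gives $\tilde a=sa$, and then
\begin{equation}\label{mid}
(s-1)\,\lambda\,(r_*^2+a^2)=q(\tilde Q-Q)\,r_* .
\end{equation}
So far we have used only $(a,\lambda,qQ)\ne(0,0,0)$, which proves the assertion on $a\neq0$ in Remark \ref{sharp}.

\smallskip
\emph{Step 3: the scale.} It remains to show that $s=1$. If $qQ=0$, then $q\tilde Q=0$ and $\lambda\ne0$, so this follows from \eqref{mid}.

Suppose that $qQ\ne0$. Since $\wp(A-X)$ is a M\"obius function of $\wp(X)$ \cite[\S20.33]{WW}, we have $r(A-X)=\iota(r(X))$ for a M\"obius map $\iota$. The two cases of Proposition \ref{radprop} read
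$$
\hat K_k=K_k\qquad\text{or}\qquad \hat K_k=-\frac{K_k\circ\iota}{\iota'} .
$$
Up to its sign, the last expression is the image of the binary quadratic form $K_k$ under an element of $SL_2(\C)$. In both cases, $K_k$ and $\hat K_k$ thus have the same discriminant:
$$
q^2Q^2-4(a\lambda)^2+4a\lambda Ek=q^2\tilde Q^2-4(\tilde a\lambda)^2+4\tilde a\lambda Ek .
$$
As $a\lambda=\tilde a\lambda$, we get $Q^2=\tilde Q^2=s^2Q^2$, and $s=1$.
\end{proof}

\begin{remark}
When $q\ne0$, \eqref{mid} also gives $Q=\tilde Q$. Note too that Lemma \ref{half} depends on the special form of \eqref{heun}. It does not answer the question raised in \cite{DGN} for general spherically symmetric asymptotically hyperbolic manifolds.
\end{remark}

\appendix
\section{Spectrum of the angular operator}\label{appendix}

\begin{proof}[Proof of Lemma \ref{spectrum}]
A primitive $w$ of $W$ satisfies $w=k\log\tan\frac\theta2+O(1)$. The equation $\A_kY=0$ has the solutions $\Delta_\theta^{-1/4}(e^{-w},0)$ and $\Delta_\theta^{-1/4}(0,e^{w})$. Since $|k|\ge\frac12$, one of them is square integrable near $0$ but not near $\pi$, and the other near $\pi$ but not near $0$. Both ends are thus in the limit point case. By Weyl's theory \cite{We}, $\A_k$ is essentially selfadjoint and its eigenvalues are simple. Zero is not one of them.

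For $\theta<\theta'$, the Green kernel built from these two solutions is $O\big((\tan\frac\theta2/\tan\frac{\theta'}2)^{|k|}\big)$, and symmetrically for $\theta>\theta'$. It is bounded, so $\A_k^{-1}$ is compact. As $\Gamma^1$ anticommutes with $\A_k$, the eigenvalues come in pairs $\pm\mu_l$, with eigenfunctions $Y_l$ and $\Gamma^1Y_l$. The vectors $(Y_l\pm\Gamma^1Y_l)/\sqrt2$ then form an orthonormal basis, which is the assertion on the $Y_l^j$.

Finally, the span of the first $l$ Dirichlet eigenfunctions of $-\partial_\theta^2$ on $(1,2)$, extended by zero, contains some $v\ne0$ orthogonal to $Y_1^1,\dots,Y_{l-1}^1$. The coefficients of $\A_k$ are bounded on $[1,2]$, so that
$$
\mu_l\|v\|\le\|\A_k(v,0)\|\le C\|v'\|\le C\pi l\,\|v\| . \qedhere
$$
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} F. Belgiorno, S. L. Cacciatori, \emph{The absence of normalizable time-periodic solutions for the Dirac equation in the Kerr-Newman-dS black hole background}, J. Phys. A 42 (2009), 135207; arXiv:0807.4310.

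\bibitem{Be} C. Bennewitz, \emph{A proof of the local Borg-Marchenko theorem}, Comm. Math. Phys. 218 (2001), 131--132.

\bibitem{CT} M. Casals, R. Teixeira da Costa, \emph{Hidden spectral symmetries and mode stability of subextremal Kerr(-de Sitter) black holes}, Comm. Math. Phys. 394 (2022); arXiv:2105.13329.

\bibitem{DGN} T. Daud\'e, D. Gobin, F. Nicoleau, \emph{Local inverse scattering at fixed energy in spherically symmetric asymptotically hyperbolic manifolds}, arXiv:1310.0733.

\bibitem{DN1} T. Daud\'e, F. Nicoleau, \emph{Inverse scattering at fixed energy in de Sitter-Reissner-Nordstr\"om black holes}, Ann. Henri Poincar\'e 12 (2011), 1--47; arXiv:1004.1466.

\bibitem{DN2} T. Daud\'e, F. Nicoleau, \emph{Direct and inverse scattering at fixed energy for massless charged Dirac fields by Kerr-Newman-de Sitter black holes}, Mem. Amer. Math. Soc. 247 (2017), no. 1170. Our references and comments concern the version arXiv:1307.2842 of July 2013.

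\bibitem{FY} G. Freiling, V. Yurko, \emph{Inverse problems for differential operators with singular boundary conditions}, Math. Nachr. 278 (2005), 1561--1578.

\bibitem{Go} D. Gobin, \emph{Inverse scattering at fixed energy for massive charged Dirac fields in de Sitter-Reissner-Nordstr\"om black holes}, arXiv:1412.0844.

\bibitem{HL} B. Hambly, T. Lyons, \emph{Uniqueness for the signature of a path of bounded variation and the reduced path group}, Ann. of Math. 171 (2010), 109--167.

\bibitem{Le} B. Ya. Levin, \emph{Lectures on Entire Functions}, Transl. Math. Monogr. 150, Amer. Math. Soc., 1996.

\bibitem{Ra} A. G. Ramm, \emph{An inverse scattering problem with part of the fixed-energy phase shifts}, Comm. Math. Phys. 207 (1999), 231--247.

\bibitem{Re} T. Regge, \emph{Introduction to complex orbital momenta}, Nuovo Cimento 14 (1959), 951--976.

\bibitem{We} J. Weidmann, \emph{Spectral Theory of Ordinary Differential Operators}, Lecture Notes in Math. 1258, Springer, 1987.

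\bibitem{Wh} B. F. Whiting, \emph{Mode stability of the Kerr black hole}, J. Math. Phys. 30 (1989), 1301--1305.

\bibitem{WW} E. T. Whittaker, G. N. Watson, \emph{A Course of Modern Analysis}, 4th ed., Cambridge University Press, 1927.

\end{thebibliography}

\end{document}
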